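\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Prim{\operatorname{Prim}}
\def\hull{\operatorname{hull}}
\def\Id{\operatorname{Id}}
\def\id{\operatorname{id}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\eps{\varepsilon}
\def\loc{\mathrm{loc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\title[Spectral synthesis for tensor products]{Spectral synthesis for Haagerup and projective tensor products of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $A$ and $B$ be separable $C^*$-algebras. We investigate when spectral synthesis holds for their Haagerup, operator space projective and Banach space projective tensor products. Suppose that every non-zero subquotient of either algebra has a simple subquotient, as is the case for algebras of type I or of real rank zero. We show that synthesis holds if and only if $\Prim(A)$ or $\Prim(B)$ has only countably many locally closed points. Without this hypothesis, all algebraic tensors admit synthesis if and only if, for one of the two algebras, every continuous real function on a locally closed set of primitive ideals has countable range. An example shows that the latter condition does not in general give synthesis for the completed tensor product.

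\section{Introduction.}

For compact metric spaces $X$ and $Y$, every closed ideal of the projective tensor product $C(X)\otimes_\gamma C(Y)$ is an intersection of maximal ideals if and only if $X$ or $Y$ is countable. The failure of synthesis in the uncountable case is a theorem of Varopoulos, and lies behind his proof of Malliavin's theorem (see \cite{Var} and \cite[Chapter 11]{GM}).

For non-commutative $C^*$-algebras $A$ and $B$, the Varopoulos algebra has three counterparts: the projective tensor product $A\otimes_\gamma B$, the operator space projective tensor product $A\otimes_\wedge B$ and the Haagerup tensor product $A\otimes_hB$. The study of spectral synthesis in $A\otimes_hB$ was begun by Allen, Sinclair and Smith \cite{ASS}. The topology of its ideal spaces was determined in \cite{AKSS}, and Feinstein and Somerset \cite{FS} proved that $A\otimes_hB$ has synthesis exactly when Beckhoff's topology $\tau_\infty$ on its set of closed ideals is Hausdorff. Jain and Kumar \cite{JK} showed that $A\otimes_\wedge B$ has synthesis if one factor has finitely many closed ideals, and the ideals of $A\otimes_\gamma B$ were studied in \cite{GJ}. This leaves the problem of deciding, from the ideal structure of $A$ and $B$, whether synthesis holds. To our knowledge no criterion has been given, even for type I algebras or AF-algebras.

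\medskip

In this paper we solve the problem, for all three tensor products, for separable $C^*$-algebras in which every non-zero subquotient has a simple subquotient. This class contains the type I algebras, the algebras of real rank zero and the algebras with $T_1$ primitive ideal space. The answer (Theorem~\ref{main}) is that synthesis holds if and only if
$$\Prim(A)\ \hbox{ or }\ \Prim(B)\ \hbox{ has only countably many locally closed points.}$$
In contrast to the commutative case, synthesis can hold when both primitive ideal spaces are uncountable.

\medskip

The two halves of the proof apply to all separable $C^*$-algebras. In Section 3 we show that synthesis holds, whatever $B$ may be, if the closed ideals of $A$ are intersections of members of one countable set of primitive ideals. In Section 4 we show that synthesis forces $A$ or $B$ to be \emph{centrally scattered}, which means that continuous real functions on locally closed subsets of the primitive ideal space have countable range. Indeed, this condition is necessary and sufficient for every element of the algebraic tensor product to admit synthesis (Theorem~\ref{algebraic}).

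\medskip

One might therefore expect the same condition to characterize synthesis in general, so that every failure would come from the centres of multiplier algebras of subquotients. This is false. Using a result on finite matrices from Section 6, we construct in Section 7 a separable, nuclear, centrally scattered $C^*$-algebra whose three tensor products with $C[0,1]$ all fail synthesis. Thus the hypothesis of Theorem~\ref{main} cannot be omitted. We do not obtain a necessary and sufficient condition for synthesis of the completed tensor product which covers all separable pairs.

\section{Preliminaries.}

Throughout, $A$ and $B$ are separable $C^*$-algebras and $\alpha$ is one of $\gamma$, $\wedge$, $h$. We use \cite{Dix} for primitive ideal spaces and \cite{BL,ER} for tensor norms. Each $A\otimes_\alpha B$ is a Banach algebra with a bounded approximate identity, and there are contractive homomorphisms
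\begin{equation}\label{maps}
A\otimes_\gamma B\to A\otimes_\wedge B\to A\otimes_hB\to A\otimes_{\min}B.
\end{equation}
The flip is an isometric anti-isomorphism of $A\otimes_\alpha B$ onto $B^{\rm op}\otimes_\alpha A^{\rm op}$, so the roles of the two factors may be interchanged in what follows. The algebraic tensor product is written $A\otimes B$.

The space $\Prim(A)$ is second countable. For $a\in A$, the function $P\mapsto\|a+P\|$ is lower semi-continuous and the sets $\{P:\|a+P\|\ge\eps\}$ $(\eps>0)$ are compact. We put $a_\eps=a\,k_\eps(a^*a)$, where $k_\eps$ is continuous, $0\le k_\eps\le1$, $k_\eps=0$ on $[0,\eps^2]$ and $k_\eps=1$ on $[4\eps^2,\infty)$. Then $a_\eps\to a$ as $\eps\to0$, and $a_\eps\in P$ whenever $\|a+P\|\le\eps$.

A set is \emph{locally closed} if it is the intersection of an open set and a closed set. The locally closed subsets of $\Prim(A)$ are the primitive ideal spaces of the subquotients $I/J$. We say that $A$ is \emph{centrally scattered} if every continuous real function on such a subset has countable range. By the Dauns--Hofmann theorem, the bounded functions of this kind are the self-adjoint central elements of the multiplier algebras $M(I/J)$.

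\medskip

Let $P\in\Prim(A)$ and $Q\in\Prim(B)$. An element $u\in A\otimes_\alpha B$ \emph{vanishes at} $(P,Q)$ if $(\omega\otimes\rho)(u)=0$ for all $\omega\in P^\perp\subseteq A^*$ and $\rho\in Q^\perp\subseteq B^*$. Equivalently, $(\pi\otimes\sigma)(u)=0$, where $\pi$ and $\sigma$ are irreducible representations with kernels $P$ and $Q$. These elements form a closed ideal $M(P,Q)$. We say that $A\otimes_\alpha B$ has \emph{spectral synthesis} if every closed ideal is an intersection of ideals $M(P,Q)$, the empty intersection being allowed. For $\alpha=h$ and $\alpha=\wedge$ the $M(P,Q)$ are precisely the primitive ideals considered in \cite{FS} and \cite{JK}, so this is the usual notion.

For a subset $S$ of $A\otimes_\alpha B$, let $\hull(S)$ be the set of pairs at which every element of $S$ vanishes. For a set $E$ of pairs, let $j(E)$ be the closed linear span of the elementary tensors vanishing on $E$. This is a closed ideal. An element $u$ \emph{admits synthesis} if $u\in j(\hull(u))$. The maps \eqref{maps} do not change the hull of an element, and so they carry elements admitting synthesis to elements admitting synthesis.

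The next two results are close to known facts (cf.\ \cite{ASS,AKSS,JK}). We give proofs which cover the three norms together.

\begin{lemma}\label{elementary}
Let $J$ be a closed ideal of $A\otimes_\alpha B$.
\begin{enumerate}
\item[{\rm (i)}] If $(P,Q)\notin\hull(J)$ then there are closed ideals $I\not\subseteq P$ and $I'\not\subseteq Q$ with $I\otimes I'\subseteq J$. In particular, $\hull(J)$ is closed.
\item[{\rm (ii)}] $j(\hull(J))\subseteq J$, and these two ideals have the same hull.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $\pi$ and $\sigma$ as above and $u\in J$ with $(\pi\otimes\sigma)(u)\ne0$. After multiplying $u$ by an elementary tensor, we have $(\omega\otimes\rho)(u)=1$ for some vector states $\omega$ of $\pi$ and $\rho$ of $\sigma$. By excision \cite[Proposition 2.2]{AAP}, there is a net of positive contractions $d\in A$ with $\omega(d)=1$ and $\|dxd-\omega(x)d^2\|\to0$ for all $x\in A$. The last property passes to $d_1=\min(2d,1)$. The element $d_0=(d-\frac12)_+$ satisfies $d_1d_0=d_0$ and $d_0\notin P$. Define $e_1$ and $e_0$ in the same way from $\rho$.

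Approximating $u$ by algebraic tensors, we see that $(d_1\otimes e_1)u(d_1\otimes e_1)-d_1^2\otimes e_1^2\to0$. So eventually $d_1^2\otimes e_1^2$ has norm less than $1$ modulo $J$. Since it acts as an identity on $d_0\otimes e_0$, it follows that $d_0\otimes e_0\in J$. Let $I$ and $I'$ be generated by $d_0$ and $e_0$.

(ii) Suppose that $a\otimes b$ vanishes on $\hull(J)$, and let $\eps>0$. Let $I_\eps$ be the closed ideal generated by $b_\eps$, and consider the closed ideal $L=\{x\in A:x\otimes I_\eps\subseteq J\}$. Suppose that $a\notin P$. By (i), the compact set $\{Q:\|b+Q\|\ge\eps\}$ is covered by finitely many sets $\Prim(I'_i)$, where $I_i\otimes I'_i\subseteq J$ and $I_i\not\subseteq P$. Then $I_\eps\subseteq\sum I'_i$, so $L\supseteq\bigcap I_i$, and hence $L\not\subseteq P$ because $P$ is prime. Thus $a\in L$ and $a\otimes b_\eps\in J$. Letting $\eps\to0$ gives the inclusion. The equality of the hulls follows from (i).
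\end{proof}

\begin{cor}\label{equivalent}
$A\otimes_\alpha B$ has spectral synthesis if and only if each of its elements admits synthesis. In that case every closed ideal is the closed linear span of its elementary tensors.
\end{cor}

\begin{proof}
If synthesis holds then closed ideals are determined by their hulls, so $J=j(\hull(J))$ for every closed ideal $J$. Apply this to the ideal generated by an element. Conversely, if $u$ admits synthesis and vanishes on $\hull(J)$ then $u\in j(\hull(u))\subseteq j(\hull(J))\subseteq J$.
\end{proof}

\section{Sufficient conditions for spectral synthesis.}

In this section we express the value of a functional at a tensor in terms of vector fields over $\Prim(A)$, and then show that these fields are orthogonal almost everywhere. The passage to Hilbert spaces is familiar from operator synthesis \cite{Arv,ST}.

We regard $\varphi\in(A\otimes_\alpha B)^*$ as a bilinear form. There are positive functionals $f_1,f_2$ on $A$ and $g_1,g_2$ on $B$ such that $|\varphi(a,b)|$ is at most
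\begin{equation}\label{GT}
\begin{array}{ll}
f_1(aa^*)^{1/2}g_1(b^*b)^{1/2}&(\alpha=h),\\[2pt]
f_1(aa^*)^{1/2}g_1(b^*b)^{1/2}+f_2(a^*a)^{1/2}g_2(bb^*)^{1/2}&(\alpha=\wedge),\\[2pt]
(f_1(aa^*)+f_2(a^*a))^{1/2}(g_1(b^*b)+g_2(bb^*))^{1/2}&(\alpha=\gamma).
\end{array}
\end{equation}
The first estimate characterizes the dual of $A\otimes_hB$ \cite{BL,ER}, and in that case we take $f_2=g_2=0$. The other two are the Grothendieck inequalities of \cite{HM} and \cite{Haa}. We extend $\varphi$ to $A^{**}\times B$, normally in the first variable. The estimates persist, by the Kaplansky density theorem.

\begin{lemma}\label{series}
Let $u\in A\otimes_\alpha B$. There are countable families $a_i\in A$, $b_i\in B$ and $s_i,t_i>0$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] $\sum(s_i+t_i)|\omega(a_i)|^2\le c\|\omega\|^2$ for some constant $c$ and all $\omega\in A^*$.
\item[{\rm (ii)}] Let $\varphi$, $f_1$, $f_2$ be as above, and for $x_i\in A^{**}$ put
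$$\|(x_i)\|_\varphi^2=\sum\big(s_if_1(x_ix_i^*)+t_if_2(x_i^*x_i)\big).$$
Then $\sum|\varphi(x_i,b_i)|\le c_\varphi\|(x_i)\|_\varphi$ for some constant $c_\varphi$. Moreover $\|(a_i)\|_\varphi<\infty$ and $\varphi(u)=\sum\varphi(a_i,b_i)$.
\end{enumerate}
If $u\in A\otimes B$ then the families may be taken to be finite.
\end{lemma}

\begin{proof}
If $\alpha=\gamma$, write $u=\sum a_i\otimes b_i$ with $\sum\|a_i\|^2$ and $\sum\|b_i\|^2$ finite. If $\alpha=h$, write $u=\sum a_i\otimes b_i$ with $\sum a_ia_i^*$ and $\sum b_i^*b_i$ norm convergent \cite[1.5.6]{BL}. If $u\in A\otimes B$, use a finite sum. In each of these cases take $s_i=t_i=1$ and apply \eqref{GT} and the Cauchy--Schwarz inequality.

Let $\alpha=\wedge$. By \cite[Theorem 10.2.1]{ER}, $u=p(x\otimes y)q$, where $x\in\mathcal K(\ell^2)\otimes_{\min}A$, $y\in\mathcal K(\ell^2)\otimes_{\min}B$, and $p$ and $q$ are a square-summable row and column indexed by pairs of integers. Taking singular value decompositions of $p$ and $q$, and absorbing the partial isometries into $x$ and $y$, we obtain
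$$u=\sum_{k,l}p_kq_l\,x_{kl}\otimes y_{kl},$$
where the numbers $p_k,q_l>0$ are square-summable and the square partial sums converge. Set $a_{kl}=x_{kl}$, $b_{kl}=p_kq_ly_{kl}$, $s_{kl}=p_k^2$ and $t_{kl}=q_l^2$. The rows and columns of $x$, $y$ and $(\omega(x_{kl}))$ have norms at most $\|x\|$, $\|y\|$ and $\|\omega\|\|x\|$ respectively. This gives (i), and also the finiteness of $\|(a_{kl})\|_\varphi$, $\sum q_l^2g_1(y_{kl}^*y_{kl})$ and $\sum p_k^2g_2(y_{kl}y_{kl}^*)$. Now apply the Cauchy--Schwarz inequality to each of the two terms in \eqref{GT}.
\end{proof}

We shall use the canonical spectral measure on $\Prim(A)$ \cite{Eff}, in the universal representation. It assigns a central projection $z(S)\in A^{**}$ to each Borel set $S$, in such a way that $z(\Prim(I))A^{**}$ is the weak$^*$-closure of $I$ for each closed ideal $I$. Since the sets $\{P:\|x+P\|\le c\}$ are closed,
\begin{equation}\label{sup}
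\|z(S)x\|\le\sup_{P\in S}\|x+P\|\qquad(x\in A).
\end{equation}

\begin{prop}\label{key}
Let $u$ and $(a_i)$ be as in Lemma~\ref{series}, and let $A_0$ be a closed subspace of $A$ containing every $a_i$. Suppose that there are countably many $P_n\in\Prim(A)$ and Borel sets $X_n\subseteq\Prim(A)$ such that
\begin{equation}\label{determine}
A_0\cap P=A_0\cap\bigcap\{P_n:P\in X_n\}\qquad(P\in\Prim(A)).
\end{equation}
Then $u$ admits synthesis.
\end{prop}

\begin{proof}
Let $\varphi$ annihilate $j(\hull(u))$. We must show that $\varphi(u)=0$. We claim first that
\begin{equation}\label{slice}
\sum_i\omega(a_i)\,\varphi(z(X_n)x,b_i)=0\qquad(\omega\in P_n^\perp,\ x\in A^{**}).
\end{equation}
The left-hand side equals $\varphi(z(X_n)x,b)$, where $b=(\omega\otimes\id)(u)$. Let $P\in X_n$, and let $Q\in\Prim(B)$ with $b\notin Q$. Choose $\rho\in Q^\perp$ with $\rho(b)\ne0$. The element $(\id\otimes\rho)(u)$ lies in $A_0$ and is not annihilated by $\omega$. So it lies outside $P_n$, and hence outside $P$ by \eqref{determine}. Thus $(P,Q)\notin\hull(u)$.

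For $\eps>0$, consider the set of those $P$ for which $\{P\}\times\{Q:\|b+Q\|\ge\eps\}$ misses $\hull(u)$. It contains $X_n$, and it is open by compactness, say equal to $\Prim(I)$. Then $\varphi(I,b_\eps)=0$, and so $\varphi(z(X_n)x,b_\eps)=0$ by normality. Letting $\eps\to0$ proves \eqref{slice}.

Let $H$ be the Hilbert space obtained from $A^{**}$ with the semi-inner product $f_1(xy^*)+f_2(y^*x)$. It is separable, since $A$ has dense image. The projections $z(S)$ act on $H$ as a spectral measure. They commute with the positive contraction $k$ defined by $\langle kx,y\rangle=f_1(xy^*)$. If $\mu(S)=(f_1+f_2)(z(S))$ then
\begin{equation}\label{mu}
\|z(S)x\|_H^2\le\mu(S)\|z(S)x\|^2\qquad(x\in A^{**}).
\end{equation}
Let $\mathcal H$ be the Hilbert space of families $(\xi_i)$ in $H$ for which
$$\sum\langle(s_ik+t_i(1-k))\xi_i,\xi_i\rangle<\infty.$$
By Lemma~\ref{series}, $(x_i)\mapsto\sum\varphi(x_i,b_i)$ extends to a bounded functional $L$ on $\mathcal H$, the family $\xi=(a_i)$ belongs to $\mathcal H$, and $L(\xi)=\varphi(u)$. By \eqref{slice} and Lemma~\ref{series}(i),
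\begin{equation}\label{sliceH}
L\big((\omega(a_i)\zeta)_i\big)=0\qquad(\omega\in P_n^\perp,\ \zeta\in z(X_n)H).
\end{equation}

Partition $[0,1]$ into $\{0\}$, $\{1\}$ and countably many intervals with closures in $(0,1)$. The corresponding spectral projections $p$ of $k$ decompose $\mathcal H$ orthogonally. On $p\mathcal H$ the norm is equivalent to that of $\ell^2(w)\otimes pH$, where the weight $w_i$ is $t_i$, $s_i$ or $s_i+t_i$ in the three respective cases. By \eqref{mu}, $pH$ is an orthogonal sum of cyclic subspaces $L^2(S,\mu)$ on which $z$ acts by characteristic functions. Fix $p$ and one such subspace. It suffices to show that $L$ annihilates the component of $\xi$ in $L^2(S,\mu;\ell^2(w))$. On this space, $L$ is the inner product with some vector field $\eta$.

For $P\in\Prim(A)$, let $V(P)$ be the closure in $\ell^2(w)$ of $\{(\omega(a_i)):\omega\in P^\perp\}$. By \eqref{sliceH} and separability, $\eta(P)\perp V(P_n)$ for almost all $P\in S\cap X_n$. For $\lambda\in\ell^2(w)$, Lemma~\ref{series}(i) shows that $\sum w_i\overline{\lambda_i}a_i$ converges in norm to an element of $A_0$. This element lies in $P$ exactly when $\lambda\perp V(P)$. It therefore follows from \eqref{determine} that $\eta(P)\perp V(P)$ for almost all $P\in S$.

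Finally, for $x\in A$ let $\Lambda x$ be the component of $x$ in $L^2(S,\mu)$. Applying \eqref{sup} and \eqref{mu} to Borel sets on which $\|x+P\|$ is nearly constant, we find that $|(\Lambda x)(P)|\le\|x+P\|$ almost everywhere. Since $A$ is separable, there are functionals $\omega_P\in P^\perp$ such that, for each $x$, $(\Lambda x)(P)=\omega_P(x)$ almost everywhere. The component of $\xi$ is thus the field $P\mapsto(\omega_P(a_i))\in V(P)$, and this is orthogonal to $\eta$.
\end{proof}

\begin{thm}\label{sufficient}
Suppose that there is a countable set $D\subseteq\Prim(A)$ such that every primitive ideal of $A$ is an intersection of members of $D$. Then $A\otimes_\alpha B$ has spectral synthesis for every $B$.
\end{thm}

\begin{proof}
Write $D=\{P_n\}$ and set $X_n=\{P:P\subseteq P_n\}$. This is the intersection of the members of a countable base which contain $P_n$, so it is a Borel set. Then \eqref{determine} holds with $A_0=A$, and we may apply Proposition~\ref{key} and Corollary~\ref{equivalent}.
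\end{proof}

\begin{prop}\label{finite}
If $A$ is centrally scattered then every $u\in A\otimes B$ admits synthesis in $A\otimes_\alpha B$.
\end{prop}

\begin{proof}
We may take $A_0$ in Proposition~\ref{key} to be finite-dimensional, and we give it a Euclidean structure. Fix $P\in\Prim(A)$ and $0<\delta<1$. The unit vectors of $A_0$ at distance at least $\delta$ from $A_0\cap P$ form a compact set disjoint from $P$. By lower semi-continuity, this set is disjoint from every $P'$ in some neighbourhood of $P$.

It follows that the sets $\{P:\dim(A_0\cap P)\le d\}$ are open, and that $P\mapsto A_0\cap P$ is continuous from the locally closed set $\{P:\dim(A_0\cap P)=d\}$ to a Grassmannian. The Grassmannian embeds in some $\R^N$, so by hypothesis only countably many subspaces $A_0\cap P$ occur. Let the $X_n$ be the non-empty level sets of $P\mapsto A_0\cap P$, which are locally closed, and choose $P_n\in X_n$. Then \eqref{determine} holds.
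\end{proof}

\section{Central functions and the failure of synthesis.}

We show next that a commutative factor in a counterexample to synthesis can be replaced by any algebra which is not centrally scattered.

\begin{lemma}\label{expectation}
Suppose that $B$ is not centrally scattered, and let $\nu$ be a probability measure on a compact metric space $K$. Then there exist closed ideals $J\subseteq I$ of $B$, a continuous map $g:\Prim(I/J)\to K$, an element $b\in I/J$ and a completely positive contraction $\Psi:B\to L^\infty(\nu)$, vanishing on $J$, such that
$$\Psi(b)=1,\qquad\Psi(f\cdot y)=f\,\Psi(y)\quad(f\in C(K),\ y\in I/J).$$
Here $f$ acts on $I/J$ as the central multiplier $f\circ g$.
\end{lemma}

\begin{proof}
Take a continuous real function with uncountable range on a locally closed subset of $\Prim(B)$. The domain is $\sigma$-compact, so the image of some compact subset contains a Cantor set $\Delta$. Restrict the function to the inverse image of $\Delta$, say $\Prim(I/J)$, and compose it with a continuous map of $\Delta$ onto $K$. This gives $g$, together with a compact set $S$ such that $g(S)=K$. Functional calculus applied to a strictly positive element gives a positive contraction $b\in I/J$ of norm one at every point of $S$.

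For each $t\in K$, an irreducible representation whose kernel lies in $S\cap g^{-1}(t)$ yields a state of $M(I/J)$ which takes the value $1$ at $b$ and restricts to evaluation at $t$ on $C(K)$. A weak$^*$-limit of convex combinations of these is a state which takes the value $1$ at $b$ and restricts to $\nu$. Let $(\pi,\xi)$ be its GNS representation, so that $\pi(b)\xi=\xi$. The isometry $W:f\mapsto\pi(f)\xi$, defined on $L^2(\nu)$, intertwines the actions of $C(K)$. Hence $W^*\pi(\cdot)W$ takes values in $C(K)'=L^\infty(\nu)$. Its composition with the canonical map $B\to M(I/J)$ has the required properties.
\end{proof}

\begin{prop}\label{transfer}
Let $K$ be a compact metric space, and let $w\in A\otimes_\gamma C(K)$ fail to admit synthesis in $A\otimes_hC(K)$. If $B$ is not centrally scattered then some $u\in A\otimes_\gamma B$ fails to admit synthesis in each $A\otimes_\alpha B$. If $w$ is an algebraic tensor then $u$ may be chosen to be one too.
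\end{prop}

\begin{proof}
Choose $\varphi\in(A\otimes_hC(K))^*$ which annihilates $j(\hull(w))$ but not $w$. By \eqref{GT} there is a probability measure $\nu$ such that $\varphi$ extends to $A\times L^2(\nu)$, with $|\varphi(x,f)|\le f_1(xx^*)^{1/2}\|f\|_2$. Apply Lemma~\ref{expectation} and put $\psi(x,y)=\varphi(x,\Psi(y))$. Since $|\Psi(y)|^2\le\Psi(y^*y)$, the form $\psi$ is bounded on $A\otimes_hB$.

Write $w=\sum x_i\otimes h_i$ with $\sum\|x_i\|\|h_i\|<\infty$, using a finite sum if possible. Lift each $h_i\cdot b$ to $y_i\in I$ without increasing the norm, and put $u=\sum x_i\otimes y_i$. Then $\psi(u)=\varphi(w)\ne0$. Note that, for $Q\in\Prim(I/J)$, $u$ vanishes at $(P,Q)$ whenever $w$ vanishes at $(P,g(Q))$.

Let $x\otimes y\ne0$ vanish on $\hull(u)$. Then $y\in I$, because $u$ vanishes at $(P,Q)$ whenever $Q\supseteq I$. For $\eps>0$ put
$$F=\{P:\|x+P\|\ge\eps\},\qquad G=g\big(\{Q\in\Prim(I/J):\|y+Q\|\ge\eps\}\big).$$
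These sets are compact and $F\times G$ misses $\hull(w)$. Hence so does $F\times O$ for some open set $O\supseteq G$. Thus $\varphi(x_\eps,f)=0$ for $f\in C_0(O)$, and therefore for $f\in L^2(O,\nu)$. If $f\in C(K)$ vanishes on $G$ then $f\cdot(y_\eps+J)=0$, so $\Psi(y_\eps)$ is supported in $G$. It follows that $\psi(x_\eps,y_\eps)=0$, and hence $\psi(x,y)=0$. So $u$ does not admit synthesis for $\alpha=h$, nor, by \eqref{maps}, for the other two norms.
\end{proof}

\begin{thm}\label{algebraic}
Let $A$ and $B$ be separable $C^*$-algebras. Then every element of $A\otimes B$ admits synthesis in $A\otimes_\alpha B$ if and only if $A$ or $B$ is centrally scattered.
\end{thm}

\begin{proof}
Sufficiency is Proposition~\ref{finite}. For necessity we apply Proposition~\ref{transfer} to each factor in turn, so it is enough to find an algebraic tensor which does not admit synthesis in some $C(K)\otimes_hC(K)$. We recall Schwartz's classical example in its tensor form (cf.\ \cite{Var,Arv}).

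Let $K$ be the closed unit ball of $\R^3$, let $q(s)=|s|^2-1$ and put $w(s,t)=q(s-t)$. Let $\sigma$ be normalized surface measure on the unit sphere, and let $S$ be the distribution $f\mapsto\int\partial_rf\,d\sigma$. Its Fourier transform $\cos|\xi|-|\xi|^{-1}\sin|\xi|$ is bounded. So, extending functions on $K$ by zero, the formula $\varphi(f,g)=\int f\,(S*g)$ defines a form which is bounded for the $L^2$-norms, and hence on $C(K)\otimes_hC(K)$.

If $f\otimes g$ vanishes on $\hull(w)$ then no point of the support of $f_\eps$ is at distance $1$ from a point of the support of $g_\eps$. Thus $\varphi(f_\eps,g_\eps)=0$, and so $\varphi(f,g)=0$. On the other hand $qS=2\sigma$, and therefore $\varphi(w)=2\int_K\sigma*1_K>0$.
\end{proof}

\section{Algebras with enough simple subquotients.}

A point of $\Prim(A)$ is locally closed exactly when it is the primitive ideal space of a simple subquotient. We say that $A$ has \emph{enough simple subquotients} if every non-empty locally closed subset of $\Prim(A)$ contains a locally closed point.

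This holds if $A$ is of type I or if $\Prim(A)$ is a $T_1$-space, since all points are then locally closed. It also holds if $\Prim(A)$ has a base of compact open sets, because a non-empty compact $T_0$-space has a closed point. The last case includes all algebras whose closed ideals are generated by projections, and in particular those of real rank zero.

\begin{lemma}\label{cantor}
If $\Prim(A)$ has uncountably many locally closed points then it has a locally closed subset homeomorphic to the Cantor set.
\end{lemma}

\begin{proof}
Each locally closed point is closed in some member of a countable base. Passing to an ideal, we may therefore assume that $A$ has uncountably many maximal closed ideals.

Give the set $\Id(A)$ of closed ideals the Fell topology, that is, the weakest topology making all the functions $J\mapsto\|a+J\|$ continuous. It is compact and metrizable. Let $(I_n)$ be the ideals corresponding to a countable base of $\Prim(A)$. A proper closed ideal $J$ is maximal if and only if, for every $n$, either $I_n\subseteq J$ or $I_n+J=A$. The first condition is closed. The second says that $\inf_{c\in I_n}\|a-c+J\|=0$ for all $a$ in a countable dense set, and so it is a $G_\delta$ condition. Hence the maximal closed ideals form an uncountable Borel set, which contains a Cantor set $\Delta$ for the Fell topology.

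Let $\Delta'\subseteq\Delta$ be Fell-compact and let $P\in\Prim(A)\setminus\Delta'$. For $J\in\Delta'$, maximality gives $a\in J\setminus P$. For small $\eps$, the element $a_\eps$ lies outside $P$ but belongs to every ideal in a Fell neighbourhood of $J$. Since $\Delta'$ is compact and $P$ is prime, it follows that $\bigcap\Delta'\not\subseteq P$. Thus $\Delta'$ is closed in $\Prim(A)$. The hull-kernel topology is weaker than the Fell topology, so the two agree on the closed set $\Delta$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $A$ and $B$ be separable $C^*$-algebras with enough simple subquotients, and let $\alpha\in\{\gamma,\wedge,h\}$. The following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $A\otimes_\alpha B$ has spectral synthesis;
\item[{\rm (ii)}] $A$ or $B$ is centrally scattered;
\item[{\rm (iii)}] $\Prim(A)$ or $\Prim(B)$ contains no locally closed copy of the Cantor set;
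\item[{\rm (iv)}] $\Prim(A)$ or $\Prim(B)$ has only countably many locally closed points.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{equivalent} and Theorem~\ref{algebraic} give (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is immediate, and (iii)$\Rightarrow$(iv) is Lemma~\ref{cantor}. Suppose that (iv) holds, say for $A$. By hypothesis, every closed subset of $\Prim(A)$ is the closure of the locally closed points which it contains. So Theorem~\ref{sufficient} applies to the set of locally closed points.
\end{proof}

By \cite{FS}, these conditions are also equivalent to the Hausdorff property of $\tau_\infty$ on the set of closed ideals of $A\otimes_hB$.

\begin{cor}
If $A$ and $B$ are separable and of type I then $A\otimes_\alpha B$ has spectral synthesis if and only if $\widehat A$ or $\widehat B$ is countable.
\end{cor}

For AF-algebras, countability of one of the primitive ideal spaces is not necessary. Let $A$ be the infinite tensor power of $\mathcal K(\ell^2)+\C1$, and let $\chi$ be the character of $\mathcal K(\ell^2)+\C1$. Choosing $\chi$ or the identity representation in each factor gives uncountably many primitive ideals of $A$.

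Let $A_n$ be the product of the first $n$ factors, and let $q_n:A\to A_n$ apply $\chi$ to all the others. The $2^m$ irreducible representations of $A_m$ are obtained by making the above choice in each factor, and replacing identity representations by $\chi$ enlarges the kernel. So, for a closed ideal $J$, we have $q_n(J\cap A_m)\subseteq J$ for all $m\ge n$, and hence $q_n(J)\subseteq J$. Since $q_n(x)\to x$ for all $x\in A$, it follows that $J=\bigcap_nq_n^{-1}(J\cap A_n)$. Thus Theorem~\ref{sufficient} applies to the ideals $q_n^{-1}(P)$, $P\in\Prim(A_n)$, and $A\otimes_\alpha A$ has spectral synthesis.

\section{A lifting lemma for finite matrices.}

This section contains the inductive step for the example in Section 7. The general plan, in which a function and a functional are adjusted together while the support of the functional shrinks, is traditional in the theory of thin sets (see, for example, \cite{Kor,GM}). Here the function has to be made small for several points of the first variable at once.

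For a finite real matrix $v$, let $\|v\|_S$ be its Schur multiplier norm. This is the least value of $\max\|\xi_x\|\max\|\eta_y\|$ over all factorizations $v(x,y)=\langle\xi_x,\eta_y\rangle$ in a real Hilbert space. We use the following standard facts. The norm is submultiplicative for entrywise products, and does not increase when rows or columns are deleted or repeated. It is at least the largest modulus of an entry, and at most the largest Euclidean length of a row. The indicator of a relation $p(x)=q(y)$ has norm at most $1$, and so does a positive semi-definite matrix with diagonal entries $1$. Finally, if $v$ is a random matrix with $\|v\|_S\le b$, and if $s(x)$ are random scalars with $\E\,s(x)^2\le c^2$, then
\begin{equation}\label{average}
\big\|\big(\E[s(x)v(x,y)]\big)\big\|_S\le bc.
\end{equation}

A \emph{system} $(C,K,E,\F,T,w)$ consists of non-empty finite sets $C$ and $K$, a set $E\subseteq C\times K$, a family $\F$ of non-empty subsets of $C$ containing the singletons, a real matrix $T$ on $C\times K$ supported in $E$, and a real matrix $w$ on $\F\times K$. We write $\|T\|$ for the norm of the form
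$$T(f,g)=\sum T(c,y)f(c)g(y)$$
on $L^2(C)\times L^2(K)$, where both sets carry the uniform probability measure. The \emph{window} of $c\in C$ is
$$\{F\in\F:c\in F\}\times\{y\in K:(c,y)\in E\},$$
and $\|w\|_\loc$ is the largest Schur norm of the restriction of $w$ to a window.

\begin{lemma}\label{lift}
For each integer $k\ge1$ there is a constant $M_k$ with the following property. Let $(C,K,E,\F,T,w)$ be a system with $\|w\|_\loc\le\eps$, and let $\delta>0$. Then there are a finite set $G$ and a system $(C\times G,K\times G,E',\F',T',w')$ such that
\begin{enumerate}
\item[{\rm (i)}] $E'$ projects into $E$, and $\F'$ consists of the sets with at most $k$ elements whose projections belong to $\F$;
\item[{\rm (ii)}] $\|w'-w\|_S\le M_k\eps$ and $\|w'\|_\loc\le\eps/2$;
\item[{\rm (iii)}] $\|T'-T\|\le\delta$.
\end{enumerate}
In {\rm (ii)}, $w$ is pulled back by the projections. In {\rm (iii)}, the form $T$ is composed with averaging over $G$ in each variable.
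\end{lemma}

\begin{proof}
Fix $\kappa,\eta\in(0,\frac12]$, depending only on $k$, such that
\begin{equation}\label{parameters}
k\,13^{k-1}(\eta+36\kappa^2)\le\tfrac12 .
\end{equation}
Choose $0<\beta\le\frac15$ with $3\beta\sqrt{|C||K|}\sum_{e\in E}|T(e)|\le\delta$.

\smallskip\noindent\emph{Step 1: the group.}
Let $\Gamma=\mathbb F_2^E$. We identify its elements with subsets of $E$, and $e\in E$ with $\{e\}$. Let $\partial:\Gamma\to\mathbb F_2^{C\sqcup K}$ be the linear map with $\partial(c,y)=c+y$. Summing the $C$-coordinates shows that $|z|$ is odd whenever $\partial z=c+y$ with $c\in C$ and $y\in K$.

Let $\Gamma_1$ be another finite $\mathbb F_2$-vector space, put $G_0=\Gamma\times\Gamma_1$, and let
$$\N=\{(p(s),s):s\in\Gamma_1\setminus\{0\}\}$$
for some map $p$ into $\Gamma$. We can arrange that every non-trivial character of $G_0$ has mean of modulus at most $\beta$ on $\N$. Indeed, a non-trivial character which is trivial on $\Gamma$ has mean $-1/(|\Gamma_1|-1)$. For any other character, and for uniformly random $p$, Hoeffding's inequality bounds the probability of failure by $2\exp(-\beta^2(|\Gamma_1|-1)/2)$. There are only $|\Gamma||\Gamma_1|$ characters, so it suffices to take $\Gamma_1$ large.

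\smallskip\noindent\emph{Step 2: two kernels.}
For $t\in[-1,1]^E$, the function $\rho_t(z)=\prod_{e\in z}\kappa t_e$ is positive definite on $\Gamma$, being the transform of a Riesz product. Define a matrix $N_t$ on $(C\times G_0)\times(K\times G_0)$ by
$$N_t(c,g;y,g')=\begin{cases}\kappa^{-1}\rho_t(z)&\hbox{if $g+g'=(z,0)$ and $\partial z=c+y$,}\\0&\hbox{otherwise.}\end{cases}$$
Both conditions equate a function of the row with a function of the column, so $\|N_t\|_S\le1/\kappa$. Let $\chi$ be the matrix $N_t$ with all $t_e=1$.

On the window of each $c$, write $w(F,y)=\langle\xi_c(F),v_{(c,y)}\rangle$ with $\|\xi_c(F)\|\le\eps$ and $\|v_e\|=1$, all vectors lying in one Euclidean space. Let $\zeta$ be a standard Gaussian vector in that space, and put
$$t_e=\sin\langle v_e,\zeta\rangle,\qquad s_c(F)=\exp(\tfrac12)\langle\xi_c(F),\zeta\rangle.$$
Then $\E\,s_c(F)^2\le4\eps^2$, and Gaussian integration by parts gives
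\begin{equation}\label{gauss}
\E[s_c(F)t_{(c,y)}]=w(F,y)\qquad(c\in F,\ (c,y)\in E).
\end{equation}
For $c\in F\in\F$ set
$$\psi(F,c,g;y,g')=\E[s_c(F)N_t(c,g;y,g')].$$
By \eqref{average}, $\|\psi\|_S\le2\eps/\kappa$.

\smallskip\noindent\emph{Step 3: local estimates.}
Fix $(c,g)\in C\times G_0$. Restrict attention to the rows $(F,\tilde c,\tilde g)$ with $c,\tilde c\in F$, and to the columns $(y,g+n)$ with $e=(c,y)\in E$ and $n\in\{(e,0)\}\cup\N$. We claim that, on this rectangle,
\begin{equation}\label{local}
\|\chi\|_S\le6,\qquad\|\psi-w\chi\|_S\le18\kappa^2\eps .
\end{equation}
Write $N_t=N_t^1+N_t^3$, where $N_t^1$ contains the entries with $|z|=1$ and $N_t^3$ those with $|z|\ge3$.

Among the columns with $n\in\N$, each row has at most one non-zero entry. For the $\Gamma_1$-coordinate determines $n$, and then the condition on $\partial z$ determines $y$. So on these columns $\|N^1_t\|_S\le1$ and $\|N^3_t\|_S\le\kappa^2$.

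On the columns with $n=(e,0)$, a row vanishes unless $\tilde g+g=(x,0)$ with $\partial x=\tilde c+c$. In that case $|x|$ is even, and the entry at $e$ is $\kappa^{-1}\rho_t(x+e)$. The rows with $x=0$ all equal $(t_e)$ and belong to $N_t^1$. Every other row of $N_t^1$ has at most two non-zero entries. So $\|N_t^1\|_S\le1+\sqrt2$ on these columns. On the rows with $x\ne0$, compare $N_t^3$ with the rank one matrix $(\rho_t(x)t_e)$, which has norm at most $\kappa^2$. The two agree when $e\notin x$. A row of their difference has length at most $\sqrt2\kappa^2$ if $|x|=2$, and at most $2\sqrt{|x|}\,\kappa^{|x|-2}\le4\kappa^2$ if $|x|\ge4$. So $\|N_t^3\|_S\le5\kappa^2$ on these columns.

On the whole rectangle, therefore, $\|N_t^1\|_S\le4$ and $\|N_t^3\|_S\le6\kappa^2$. This gives the first estimate in \eqref{local}. If $|z|=1$ and $\partial z=\tilde c+y$ then $z=(\tilde c,y)$, so by \eqref{gauss} the entries with $|z|=1$ cancel in $\psi-w\chi$. Also $\|w\|_S\le\eps$ on the rectangle. Hence \eqref{average} gives $\|\psi-w\chi\|_S\le12\kappa^2\eps+6\kappa^2\eps$, as claimed.

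Note also that $\chi(c,g;y,g+n)$ equals $1$ if $n=(e,0)$ and equals $0$ if $n\in\N$.

\smallskip\noindent\emph{Step 4: the matrix $w'$.}
Let $G=G_0^m$, where $m$ will be chosen in Step 5. For $e\in E$, let $G_e$ consist of those $(n_1,\ldots,n_m)\in(\{(e,0)\}\cup\N)^m$ for which the number $r$ of coordinates equal to $(e,0)$ satisfies $|2r/m-1|\le\eta$. Define $\F'$ by (i), and put
$$E'=\{((c,g),(y,g')):(c,y)\in E,\ g+g'\in G_{(c,y)}\}.$$

List each $F'\in\F'$ as $(c^1,g^1),\ldots,(c^l,g^l)$, where $l\le k$, and let $F$ be its projection. For $y'=(y,g')$ and $j\le l$ put
\begin{align*}
\chi_j(F',y')&=\frac2m\sum_{i=1}^m\chi(c^j,g^j_i;y,g'_i),\\
\psi_j(F',y')&=\frac2m\sum_{i=1}^m\psi(F,c^j,g^j_i;y,g'_i),
\end{align*}
and let both be zero for $l<j\le k$. Using entrywise products, define
$$w'=w-\sum_{j=1}^k\psi_j\prod_{i<j}(1-\chi_i).$$
Step 2 gives $\|w'-w\|_S\le M_k\eps$, with $M_k=(4k/\kappa)(1+2/\kappa)^k$. By telescoping,
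\begin{equation}\label{telescope}
w'=w\prod_{j=1}^k(1-\chi_j)-\sum_{j=1}^k(\psi_j-w\chi_j)\prod_{i<j}(1-\chi_i).
\end{equation}

Consider the window of a point $c'\in C\times G$. There $\|w\|_S\le\eps$, and \eqref{local}, applied in each of the $m$ coordinates, gives $\|\chi_j\|_S\le12$ and $\|\psi_j-w\chi_j\|_S\le36\kappa^2\eps$. Divide the rows into at most $k$ blocks according to the position $j$ of $c'$ in $F'$. On the $j$th block, $1-\chi_j=1-2r/m$ depends only on the column and has modulus at most $\eta$. So the first term in \eqref{telescope} has norm at most $k\,13^{k-1}\eta\eps$, and the sum has norm at most $36k\,13^{k-1}\kappa^2\eps$. Now \eqref{parameters} gives $\|w'\|_\loc\le\eps/2$.

\smallskip\noindent\emph{Step 5: the form $T'$.}
Let $\Theta=[\frac12-\frac\eta4,\frac12]$. Let $\mathcal B$ be the unit ball of the real Banach space of bounded holomorphic functions on $\{|\theta|<\frac23\}$ with real Taylor coefficients. There is a finitely supported real measure $\sigma$ on $\Theta$ such that
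\begin{equation}\label{extrapolate}
\Big|\int f\,d\sigma-f(0)\Big|\le\beta\qquad(f\in\mathcal B).
\end{equation}
For otherwise the Hahn--Banach theorem would give, for each finite subset of $\Theta$, a function $f\in\mathcal B$ vanishing on it with $|f(0)|\ge\beta/2$. By Montel's theorem, one such function would vanish on an infinite subset of $\Theta$, contrary to the identity theorem.

Let $\lambda_\N$ and $\lambda_G$ be the uniform probability measures on $\N$ and $G$. For $e\in E$ put
$$\lambda_{e,\theta}=\big(\theta\delta_{(e,0)}+(1-\theta)\lambda_\N\big)^{\otimes m},\qquad S_e=\int\lambda_{e,\theta}\,d\sigma(\theta).$$
At a non-trivial character, the Fourier coefficient of $\lambda_{e,\theta}$ is a non-empty product of factors $\pm\theta+(1-\theta)b$ with $|b|\le\beta\le\frac15$. As a function of $\theta$ it belongs to $\mathcal B$, and its modulus at $0$ is at most $\beta$. At the trivial character it is the constant $1$. By \eqref{extrapolate}, every Fourier coefficient of $S_e-\lambda_G$ therefore has modulus at most $2\beta$.

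The measure $\sigma$ does not depend on $m$. For each $\theta\in\Theta$, the law of large numbers gives $\lambda_{e,\theta}(G_e)\to1$ as $m\to\infty$. Choose $m$ so large that, for all $e$, the restriction $S'_e$ of $S_e$ to $G_e$ differs from $S_e$ by at most $\beta$ in total variation. Then convolution by $S'_e-\lambda_G$ has norm at most $3\beta$ on $L^2(G)$. Put
$$T'((c,g),(y,g'))=|G|^{-1}T(c,y)S'_{(c,y)}(g+g')\qquad((c,y)\in E),$$
and let all other entries be zero. This matrix is supported in $E'$, and replacing each $S'_e$ by $\lambda_G$ gives $T$ composed with averaging. Hence
$$\|T'-T\|\le3\beta\sqrt{|C||K|}\sum_{e\in E}|T(e)|\le\delta.\qedhere$$
\end{proof}

\section{A centrally scattered algebra without synthesis.}

We first iterate Lemma~\ref{lift}. Choose a non-decreasing sequence of integers $k_n\ge2$ $(n\ge1)$ which tends to infinity so slowly that $M:=\sum_nM_{k_n}2^{-n}$ is finite. Let $N>36M^2$ be a power of $2$, and let $H$ be an $N\times N$ Hadamard matrix. Begin with $C_0=K_0=\{1,\ldots,N\}$, $E_0=C_0\times K_0$, $\F_0$ the family of singletons, $w_0=H$ and $T_0=N^{-3/2}H$. Then $\|w_0\|_\loc=1$, $\|w_0\|_S\le\sqrt N$ and $\|T_0\|=1$. We obtain systems $(C_n,K_n,E_n,\F_n,T_n,w_n)$ with
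$$\|w_n\|_\loc\le2^{-n},\quad\|w_n-w_{n-1}\|_S\le M_{k_n}2^{1-n},\quad\|T_n-T_{n-1}\|\le2^{-n-1}.$$

Let $C$, $K$, $E$ and $\F$ be the inverse limits. Then $C$ and $K$ are products of finite sets, and we give them the uniform product measures. Writing $F_n$ for the image in $C_n$ of a set $F\subseteq C$, we identify the compact metrizable space $\F$ with the space of closed sets $F$ such that $|F_0|=1$ and $|F_n|\le k_n$ for $n\ge1$.

The forms $T_n$ converge in norm to a form $T$ on $L^2(C)\times L^2(K)$. By Grothendieck's inequality, the $w_n$ converge in $C(\F)\otimes_\gamma C(K)$ to an element $w$. We write $\langle T,w\rangle$ for the value of $T$ on the function $(c,y)\mapsto w(\{c\},y)$.

\begin{lemma}\label{limit}
\begin{enumerate}
\item[{\rm (i)}] If $c\in F\in\F$ and $(c,y)\in E$ then $w(F,y)=0$.
\item[{\rm (ii)}] If $f$ and $g$ are continuous and $f\otimes g$ vanishes on $E$ then $T(f,g)=0$.
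\item[{\rm (iii)}] $\langle T,w\rangle\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This holds because $\|w_n\|_\loc\to0$.

(ii) The product of the supports of $f_\eps$ and $g_\eps$ is compact and misses $E$. So its image in $C_n\times K_n$ misses $E_n$ for all large $n$, and then $T_n(f_\eps,g_\eps)=0$. Let $n\to\infty$ and then $\eps\to0$.

(iii) The value of a form on a matrix is at most the norm of the form times the Schur norm of the matrix. Since $\langle T_0,w_0\rangle=\sqrt N$ and $\|T-T_0\|\le\frac12$, we have $|\langle T,w\rangle|\ge\frac12\sqrt N-3M>0$.
\end{proof}

Now let
$$Z=\{(F,r)\in\F\times[0,1):|F_n|\le k_n^{\,r}\hbox{ for all }n\ge1\}.$$
The sets $\{r\le r_0\}$ $(r_0<1)$ are compact, so $Z$ is locally compact. Let $Z^+=Z\cup\{\infty\}$ be its one-point compactification. Write $(F,r)\le(F',r')$ if $F\subseteq F'$ and $r\le r'$, and let $\infty$ be the largest element. This order is closed. Any two points have a least upper bound: $(F,r)\vee(D,s)=(F\cup D,r'')$, where
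$$r''=\max\Big\{r,\ s,\ \sup_{n\ge1}\frac{\log|F_n\cup D_n|}{\log k_n}\Big\},$$
provided that $F_0=D_0$ and $r''<1$, and otherwise the least upper bound is $\infty$.

Suppose that $d=(D,s)\in Z$ with $D$ finite. Restricting the supremum to $n\le m$ changes $r''$ by at most $\log(1+|D|)/\log k_m$. Hence $r''$ is a continuous function of $(F,r)$, and so $\sigma_d:z\mapsto z\vee d$ is continuous on $Z^+$. These maps are commuting idempotents which fix $\infty$.

Fix a countable dense subset of $C$. Let $(d_n)$ list, each infinitely often, the points $(D,s)\in Z$ for which $D$ is a finite subset of this set and $s$ is rational. Define
$$A=\varinjlim A_n,\qquad A_n=C_0(Z,M_{2^n})\quad(n\ge0),$$
with connecting maps $A_{n-1}\to A_n$ given by $f\mapsto\operatorname{diag}(f,f\circ\sigma_{d_n})$. Diagonal inductive limits of this general kind were used in \cite{Goo,Ror}. The algebra $A$ is separable and nuclear.

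\begin{prop}\label{scattered}
The algebra $A$ is centrally scattered.
\end{prop}

\begin{proof}
We begin by determining $\Prim(A)$. For a closed ideal $J$, let $S_n\subseteq Z^+$ be the common zero set of $J\cap A_n$. Then $S_{n-1}=S_n\cup\sigma_{d_n}(S_n)$. So $S_{n-1}$ is invariant under $\sigma_{d_n}$, and also under every $\sigma_d$ which leaves $S_n$ invariant. Since each $d_n$ occurs infinitely often, all the $S_n$ are invariant under all the maps $\sigma_{d_m}$, and hence they are equal. Conversely, the functions vanishing on a closed invariant set containing $\infty$ define an ideal with that zero set. Thus the closed ideals of $A$ correspond to the closed invariant sets containing $\infty$.

These are precisely the non-empty closed upper sets. Upper sets are clearly invariant. For the converse, suppose that $z\le z'=(F',r')\in Z$. Let $D$ consist of one point of the dense set above each element of $F'_m$, and let $s\in[r',1)$ be rational. Then $(D,s)$ is one of the $d_n$. For large $m$, the first coordinate of $z\vee(D,s)$ has image $F'_m$ in $C_m$, and the second lies between $r'$ and $\max\{s,\,r'+\log2/\log k_m\}$. So $z\vee(D,s)\to z'$ as $m\to\infty$ and $s\to r'$.

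Let $S$ be a closed upper set. By compactness, each of its points lies above a minimal one. Suppose that there are two distinct minimal points, with disjoint open neighbourhoods $O_1$ and $O_2$. Then $S$ is the union of the two smaller closed upper sets generated by $S\setminus O_1$ and $S\setminus O_2$. It follows that the proper closed prime ideals, which are the primitive ideals by separability, correspond to the sets $\{z':z'\ge z\}$ with $z\in Z$. We may therefore identify $\Prim(A)$ with $Z$, the open sets being the open lower sets.

Now let $f$ be a continuous real function on $S\cap O\subseteq\Prim(A)$, where $S$ is a closed upper set and $O$ is an open lower set. If $z\le z'$ in $S\cap O$ then $z'$ lies in the closure of $\{z\}$, and so $f(z)=f(z')$.

Let $z=(F,r)\in S\cap O$. There are $m\ge1$ and $s'\in(r,1)$ such that $O$ contains every $(F',r')\in Z$ with $F'_m=F_m$ and $r'\le s'$. Choose a rational $s\in(r,s')$, and increase $m$ so that $2k_n^{s}\le k_n^{s'}$ for $n>m$. Suppose that $z'=(F',r')\in S\cap O$ satisfies
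\begin{equation}\label{type}
F'_m=F_m,\qquad r'\le s.
\end{equation}
Then $(F\cup F',s')$ belongs to $Z$, and it is an upper bound for $z$ and $z'$ lying in $S\cap O$. Hence $f(z')=f(z)$. There are only countably many conditions of the form \eqref{type}, so $f$ has countable range.
\end{proof}

\begin{thm}\label{example}
There is a separable, nuclear, centrally scattered $C^*$-algebra $A$ such that $A\otimes_\alpha B$ fails to have spectral synthesis for each $\alpha\in\{\gamma,\wedge,h\}$ and each separable $C^*$-algebra $B$ which is not centrally scattered.
\end{thm}

\begin{proof}
Let $A$ be as above. The function $u((F,r),y)=(1-r)w(F,y)$ belongs to $C_0(Z)\otimes_\gamma C(K)$, and so defines an element of $A\otimes_\gamma C(K)$. By Propositions~\ref{scattered} and~\ref{transfer}, it suffices to show that $u$ does not admit synthesis in $A\otimes_hC(K)$.

For $x\in A_n$ and $c\in C$, let $\Phi(x)(c)$ be the $(1,1)$-entry of $x(\{c\},0)$. These maps are compatible, and define a completely positive contraction $\Phi$ from $A$ to the continuous functions on $C$. Since $|\Phi(x)|^2\le\Phi(xx^*)$, the form $\varphi(x,g)=T(\Phi(x),g)$ is bounded on $A\otimes_hC(K)$. By Lemma~\ref{limit}(iii), $\varphi(u)=\langle T,w\rangle\ne0$.

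Let $(c,y)\in E$. For fixed $a,a'\in A_n$, the functional $f\mapsto\Phi(afa')(c)$ on $A_0=C_0(Z)$ is a linear combination of evaluations at points $(F,r)$ with $c\in F$. By Lemma~\ref{limit}(i), it follows that the functional $x\otimes g\mapsto\Phi(x)(c)g(y)$ annihilates the closed ideal generated by $u$.

If $x\otimes g$ vanishes on $\hull(u)$ then it belongs to this ideal, by Lemma~\ref{elementary}. So $\Phi(x)\otimes g$ vanishes on $E$, and $\varphi(x,g)=0$ by Lemma~\ref{limit}(ii). Thus $\varphi$ annihilates $j(\hull(u))$ but not $u$.
\end{proof}

In particular, $A\otimes_\alpha C[0,1]$ does not have spectral synthesis, although by Theorem~\ref{algebraic} every algebraic tensor in it admits synthesis.

\begin{thebibliography}{99}
\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, Excising states of $C^*$-algebras, \emph{Canad. J. Math.} 38 (1986), 1239--1260.
\bibitem{ASS} S. D. Allen, A. M. Sinclair and R. R. Smith, The ideal structure of the Haagerup tensor product of $C^*$-algebras, \emph{J. Reine Angew. Math.} 442 (1993), 111--148.
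\bibitem{AKSS} R. J. Archbold, E. Kaniuth, G. Schlichting and D. W. B. Somerset, Ideal spaces of the Haagerup tensor product of $C^*$-algebras, \emph{Internat. J. Math.} 8 (1997), 1--29.
\bibitem{Arv} W. Arveson, Operator algebras and invariant subspaces, \emph{Ann. of Math.} 100 (1974), 433--532.
\bibitem{BL} D. P. Blecher and C. Le Merdy, \emph{Operator Algebras and Their Modules}, Oxford University Press, 2004.
\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.
\bibitem{Eff} E. G. Effros, A decomposition theory for representations of $C^*$-algebras, \emph{Trans. Amer. Math. Soc.} 107 (1963), 83--106.
\bibitem{ER} E. G. Effros and Z.-J. Ruan, \emph{Operator Spaces}, Oxford University Press, 2000.
\bibitem{FS} J. F. Feinstein and D. W. B. Somerset, Spectral synthesis for Banach algebras, II, \emph{Math. Z.} 239 (2002), 183--213.
\bibitem{Goo} K. R. Goodearl, Notes on a class of simple $C^*$-algebras with real rank zero, \emph{Publ. Mat.} 36 (1992), 637--654.
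\bibitem{GM} C. C. Graham and O. C. McGehee, \emph{Essays in Commutative Harmonic Analysis}, Springer, 1979.
\bibitem{GJ} V. P. Gupta and R. Jain, On Banach space projective tensor product of $C^*$-algebras, arXiv:1809.01131.
\bibitem{Haa} U. Haagerup, The Grothendieck inequality for bilinear forms on $C^*$-algebras, \emph{Adv. Math.} 56 (1985), 93--116.
\bibitem{HM} U. Haagerup and M. Musat, The Effros--Ruan conjecture for bilinear forms on $C^*$-algebras, \emph{Invent. Math.} 174 (2008), 139--163.
\bibitem{JK} R. Jain and A. Kumar, Spectral synthesis for operator space projective tensor product of $C^*$-algebras, arXiv:1108.3208.
\bibitem{Kor} T. W. K\"orner, A pseudofunction on a Helson set, I and II, \emph{Ast\'erisque} 5 (1973).
\bibitem{Ror} M. R{\o}rdam, A purely infinite AH-algebra and an application to AF-embeddability, \emph{Israel J. Math.} 141 (2004), 61--82.
\bibitem{ST} V. Shulman and L. Turowska, Operator synthesis. I. Synthetic sets, bilattices and tensor algebras, \emph{J. Funct. Anal.} 209 (2004), 293--331.
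\bibitem{Var} N. Th. Varopoulos, Tensor algebras and harmonic analysis, \emph{Acta Math.} 119 (1967), 51--112.
\end{thebibliography}

\end{document}
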